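\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}

\title{Null sums of $\times r$ and $\times s$ invariant sets near full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed subsets of the circle which are invariant under multiplication by multiplicatively independent integers behave, as far as dimension is concerned, like sets in general position. In 2012, Hochman and Shmerkin proved that the sum of two such sets has dimension one if their dimensions add up to more than one, and Hochman asked whether the sum must then have positive Lebesgue measure. By creating gaps at matched scales, we prove that the answer is negative, even when both dimensions are arbitrarily close to one. In fact, a single null subgroup of the circle contains such an invariant set for every base.

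Furthermore, we answer the integer version of the question, due to Glasscock, Moreira and Richter: there are $\times r$ and $\times s$ invariant sets of integers, of dimensions arbitrarily close to one, whose sumset has density zero.
\end{abstract}

\maketitle

\section{Introduction}

The size of an arithmetic sum of Cantor sets is a recurring question in Number Theory and Dynamical Systems. It lies behind Hall's ray in the Lagrange spectrum \cite{Hall} and the stable intersections of Moreira and Yoccoz \cite{MY}, and it is one of the ways in which Furstenberg proposed to measure the independence of expansions in different bases. In all these settings, one expects the sum to be as large as the dimensions of the summands allow, unless the summands share some structure. In this paper, we will see that for expansions in different bases this expectation fails at the level of Lebesgue measure.

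To be precise, let $\T=\R/\Z$ and let $r\geq2$ be an integer. A set $X\subset\T$ is \emph{$\times r$-invariant} if it is closed, nonempty, and $rx\in X$ for all $x\in X$. When convenient, we identify $X$ with its preimage in $[0,1]$. Two integers $r,s\geq 2$ are \emph{multiplicatively independent} if $\log r/\log s\notin\Q$. Furstenberg conjectured that, for such $r$ and $s$, every $\times r$-invariant set $X$ and every $\times s$-invariant set $Y$ satisfy
\begin{equation}\label{eq:HS}
\dim_H(X+Y)=\min\{1,\dim_HX+\dim_HY\}.
\end{equation}
This was proved by Peres and Shmerkin \cite{PS} for sets defined by restricting digits, and by Hochman and Shmerkin \cite{HS} in general. The companion conjecture about intersections was settled by Shmerkin \cite{Shmerkin} and Wu \cite{Wu}.

When $\dim_HX+\dim_HY>1$, Marstrand's theorem \cite{Marstrand} shows that $X+\lambda Y$ has positive Lebesgue measure for almost every $\lambda$. In view of \eqref{eq:HS}, it is natural to expect the same for $\lambda=1$, and Hochman asked whether this is so (the question is recorded in \cite[Section 5]{GMR}).

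Absolute continuity of convolutions is known for several classes of dynamically defined measures; see the recent work of Algom, Rodriguez Hertz and Wang \cite{ARW} and the references there. In the opposite direction, Nazarov, Peres and Shmerkin \cite{NPS} showed that the convolution of the natural measures on two Cantor sets with contraction ratios $1/3$ and $1/4$ becomes singular if one of them is dilated by a topologically generic factor. That result needs a special dilation, and it concerns the measure rather than its support. To our knowledge, Hochman's question has remained open.

\subsection{Sums of measure zero on the circle}

Let $h:(0,\infty)\to(0,\infty)$ be nondecreasing, and let $\mathcal H^h$ be the Hausdorff measure with gauge $h$. We say that $h$ has \emph{dimension at least one} if, for every $\gamma>0$, we have $h(t)\leq t^{1-\gamma}$ for all sufficiently small $t$. The gauge $h(t)=t$ gives Lebesgue measure. Gauges equal to $t\log^{A}(1/t)$ near zero are also allowed.

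\begin{theorem}\label{thm:circle}
Let $\varepsilon>0$ and let $h$ be a gauge of dimension at least one. There are $\times r$-invariant sets $X_r\subset\T$, one for each integer $r\geq2$, such that $\dim_HX_r>1-\varepsilon$ and the subgroup $G$ of $\T$ generated by $\bigcup_{r\geq2}X_r$ satisfies $\mathcal H^h(G)=0$.
\end{theorem}

In particular, $X_2+X_3$ is a null set when $h(t)=t$, so Hochman's question has a negative answer. Neither a stronger hypothesis on the dimensions nor a larger number of summands restores positive measure. Since $h$ is arbitrary, the theorem also shows that \eqref{eq:HS} cannot be refined by any finer gauge.

\begin{corollary}\label{cor:main}
For all integers $r,s\geq2$ and all $\varepsilon>0$, there are a $\times r$-invariant set $X$ and a $\times s$-invariant set $Y$, both of dimension larger than $1-\varepsilon$, with the following properties.
\begin{enumerate}
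\item $\Leb(X+\lambda Y)=0$ for all $\lambda$ in a dense $G_\delta$ subset of $\R$ containing $\Q$.
\item $X$ and $Y$ carry ergodic invariant probability measures, of dimensions larger than $1-\varepsilon$, whose convolution is singular.
\end{enumerate}
\end{corollary}

\subsection{Sumsets of density zero in the integers}

Following Glasscock, Moreira and Richter \cite{GMR}, a set $A\subset\N_0=\{0,1,2,\dots\}$ is \emph{$\times r$-invariant} if it is stable under deleting the most significant digit, and under deleting the least significant digit, in base $r$. Its mass dimension is
\[
\dim_MA=\liminf_{N\to\infty}\frac{\log|A\cap[0,N)|}{\log N}.
\]
They proved that this is a limit for invariant sets, and that the analogue of \eqref{eq:HS} holds. They then asked \cite[Section 5]{GMR} whether $A+B$ has positive upper density whenever $A$ and $B$ are invariant in multiplicatively independent bases and $\dim_MA+\dim_MB>1$.

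A special case goes back to Burr, Erd\H{o}s, Graham and Li \cite{BEGL}, who considered the integers with digits $0,1$ in bases $3$ and $4$. An argument found in 2026 by a prover of Google DeepMind shows that this sumset has \emph{lower} density zero; see \cite{Bloom}. It works at the rare scales where a power of $3$ is close to a power of $4$. To make the upper density vanish, one has to deal with every scale.

\begin{theorem}\label{thm:integers}
For all integers $r,s\geq2$ and all $\varepsilon>0$, there are a $\times r$-invariant set $A\subset\N_0$ and a $\times s$-invariant set $B\subset\N_0$ with $\dim_MA>1-\varepsilon$ and $\dim_MB>1-\varepsilon$, such that
\[
|(A+B)\cap[0,N)|\leq N\exp\left(-(\log N)^{1/8}\right)
\]
for all sufficiently large $N$. In particular, $A+B$ has density zero.
\end{theorem}

Our sets are defined by infinitely many conditions. The proofs do not decide either question for sets of finite type, such as sets defined by restricting digits.

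\subsection{Gaps at matched scales}

Our construction resembles the mechanism used by Erazo, Matheus and Moreira \cite[Section 2]{EMM} to study the boundaries of the Lagrange and Markov spectra, which builds on \cite[Theorem IV.1]{Moreira} and \cite{JMM}. If two regular Cantor sets are thin at two points, in the sense that their bridges are short compared with the adjacent gaps, then their sum acquires a gap whenever the two scales match. The match need not be exact, and the tolerance grows with the thinness. A usable scale is therefore found after a bounded waiting time, and the construction can be repeated with control on the dimension.

We will see a similar trade between thinness and waiting time. In \cite{EMM}, one pair of cylinders is involved at each step. To destroy the measure of the sum we must treat all pairs at once, so we ask the bridges of both sets to sit on a common lattice. Alignment along a lattice is also what drives the examples of \cite{NPS} and \cite{Bloom}, where it comes from a near coincidence of scales. We have to build it into the sets.

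An infinite invariant set cannot lie very close to a single lattice. However, at a small cost in dimension, each of its points can be made to do so at some scale in every long range of scales. Thanks to the tolerance, this unknown scale can be rounded to one of boundedly many values. The second set is then adapted to all the resulting lattices, again at a small cost. Multiplicative independence is not needed for the construction.

\subsection{Organization of the paper}
Section \ref{sec:criterion} contains a general criterion for matching the thin scales of several invariant sets. We apply it in Section \ref{sec:circle} to obtain Theorem \ref{thm:circle} and Corollary \ref{cor:main}. Theorem \ref{thm:integers} is proved in Section \ref{sec:integers}, which can be read independently.

\section{A general criterion for gaps in arithmetic sums of invariant sets}\label{sec:criterion}

\subsection{Thin times}

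We write $\|x\|$ for the distance from $x$ to the nearest integer. If $\xi$ is a positive integer, then $\|\xi x\|\leq\xi\|x\|$. For $0<\delta<1/2$, the set
\begin{equation}\label{eq:bridges}
\{x\in\T:\|\xi x\|\leq\delta\}
\end{equation}
consists of $\xi$ arcs of length $2\delta/\xi$, separated by gaps of length $(1-2\delta)/\xi$. These arcs will play the role of bridges.

\begin{definition}
A \emph{rule in base $r$} is a triple $\rho=(M,\Xi,H)$, where $M\geq1$ and $H\geq2$ are integers and $\Xi$ is a finite nonempty set of positive integers. An integer $j\geq 0$ is a \emph{thin time} for $x\in\T$ if
\[
\|\xi r^jx\|\leq1/H\qquad\text{for all }\xi\in\Xi.
\]
We denote by $X_r(\rho)$ the set of $x$ such that $\{n+1,\dots,n+M\}$ contains a thin time for $x$ for every $n\geq0$. The \emph{cost} of the rule is
\[
\cost(\rho)=\frac{|\Xi|\log H}{M\log r}.
\]
\end{definition}

The set $X_r(\rho)$ is closed, it contains $0$, and it is $\times r$-invariant. Observe that the cost depends on the number of elements of $\Xi$, but not on their size. We will show that the cost bounds the loss of dimension.

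Given a base $r$ and $E\subset\T$, let $N_m(E)$ be the number of closed arcs $[ir^{-m},(i+1)r^{-m}]$, $0\leq i<r^m$, which meet $E$. We need the following classical fact.

\begin{proposition}[{\cite[Proposition III.1]{Furstenberg}}]\label{prop:Furstenberg}
If $X$ is $\times r$-invariant, then its Hausdorff and box dimensions coincide, that is,
\[
\dim_HX=\lim_{m\to\infty}\frac{\log N_m(X)}{m\log r}.
\]
This number is the topological entropy of $x\mapsto rx$ on $X$, divided by $\log r$.
\end{proposition}

If $E_1\supset E_2\supset\cdots$ are compact and $m$ is fixed, then by compactness
\begin{equation}\label{eq:compactness}
N_m\Big(\bigcap_kE_k\Big)=N_m(E_p)\qquad\text{for all sufficiently large }p.
\end{equation}

\begin{lemma}\label{lem:dimension}
Let $r\geq2$ be an integer.
\begin{enumerate}
\item If $E_1\supset E_2\supset\cdots$ are $\times r$-invariant, then $\dim_H\bigcap_kE_k=\inf_k\dim_HE_k$.
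\item Let $F\subset\T$ be closed, and let $F_n=\{x:r^jx\in F\text{ for }0\leq j<n\}$. If $\Leb(F_n)\geq r^{-\beta n}$ for all $n\geq1$, then $\dim_H\bigcap_nF_n\geq1-\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the base $r$ expansion of a point $x$ into blocks of $m$ digits. The block with index $j\geq0$ labels an arc of length $r^{-m}$ which contains $r^{jm}x$.

(1) If $x\in E_k$, each block has at most $N_m(E_k)$ possible values. So $E_k$ is covered by $N_m(E_k)^q$ arcs of length $r^{-qm}$ for every $q$, and therefore $N_m(E_k)\geq r^{m\dim_HE_k}$. By \eqref{eq:compactness},
\[
N_m\Big(\bigcap_kE_k\Big)\geq r^{m\inf_k\dim_HE_k}\qquad\text{for all }m.
\]
We conclude with Proposition \ref{prop:Furstenberg}; the reverse inequality is trivial.

(2) The sets $F_n$ are compact and nonempty, so $F_\infty=\bigcap_nF_n$ is $\times r$-invariant. Fix $m$, and take $p$ with $N_m(F_p)=N_m(F_\infty)$. If $x\in F_{qm+p}$, then $r^{jm}x\in F_p$ for $0\leq j<q$. Hence each of the first $q$ blocks of $x$ has at most $N_m(F_\infty)$ possible values, and
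\[
r^{-\beta(qm+p)}\leq\Leb(F_{qm+p})\leq\left(N_m(F_\infty)r^{-m}\right)^q.
\]
Taking $q$-th roots and letting $q\to\infty$, we get $N_m(F_\infty)\geq r^{(1-\beta)m}$. Now apply Proposition \ref{prop:Furstenberg}.
\end{proof}

\begin{lemma}\label{lem:cost}
For any finite or countable family $(\rho_k)$ of rules in base $r$,
\[
\dim_H\bigcap_kX_r(\rho_k)\geq1-\sum_k\cost(\rho_k).
\]
\end{lemma}

\begin{proof}
We first recall the standard pigeonhole bound for Bohr sets (cf. \cite[Section 4.4]{TV}). If $\xi_1,\dots,\xi_t$ and $Q_1,\dots,Q_t$ are positive integers, then
\begin{equation}\label{eq:Bohr}
\Leb\{x\in\T:\|\xi_ix\|\leq1/Q_i\text{ for all }i\}\geq(Q_1\cdots Q_t)^{-1}.
\end{equation}
Indeed, for each $i$ cut $\T$ into $Q_i$ equal arcs, and classify the points $x$ according to the arcs containing $\xi_1x,\dots,\xi_tx$. Some class $E$ has measure at least $(Q_1\cdots Q_t)^{-1}$. For any $x_0\in E$, the translate $E-x_0$ is contained in the set in \eqref{eq:Bohr}.

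By Lemma \ref{lem:dimension}(1), we may assume that the family is finite. Write $\rho_k=(M_k,\Xi_k,H_k)$ and $\beta=\sum_k\cost(\rho_k)$. Let $M$ be a common multiple of the $M_k$, and put $R=r^M$. Let $F$ be the set of $x$ such that, for every $k$, all multiples of $M_k$ in $[0,M)$ are thin times for $x$ with respect to $\rho_k$.

The set $F_n=\{x:R^jx\in F\text{ for }0\leq j<n\}$ is defined by $n|\Xi_k|M/M_k$ inequalities of the form $\|\xi x\|\leq1/H_k$ for each $k$. By \eqref{eq:Bohr},
\[
\Leb(F_n)\geq\prod_kH_k^{-n|\Xi_k|M/M_k}=R^{-\beta n}.
\]
Lemma \ref{lem:dimension}(2), in base $R$, gives $\dim_H\bigcap_nF_n\geq1-\beta$. For a point of this intersection, every nonnegative multiple of $M_k$ is a thin time with respect to $\rho_k$. So the point belongs to every $X_r(\rho_k)$.
\end{proof}

\begin{example}\label{example}
Let us see one step of the construction in bases $2$ and $3$. Given large integers $L$ and $c$, put
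\[
X=X_2\left(cL,\{1\},8^c\right),\qquad Y=X_3\left(c,\{2^{c},2^{2c},\dots,2^{Lc}\},c^2\right).
\]
The costs are $3/L$ and $2L\log c/(c\log3)$. Both are small if we choose first $L$ and then $c$.

Let $x\in X$ and $y\in Y$. The point $x$ has a thin time $j\in[1,cL]$. Rounding $j$ up to a multiple $ck$ of $c$, with $1\leq k\leq L$, we still have $\|2^{ck}x\|\leq4^{-c}$. The point $y$ has a thin time $v\in[1,c]$. Therefore
\[
\|2^{ck}3^vx\|\leq(3/4)^c\qquad\text{and}\qquad\|2^{ck}3^vy\|\leq c^{-2}.
\]
There are only $Lc$ pairs $(k,v)$, so
\[
\Leb(X+Y)\leq2Lc\left((3/4)^c+c^{-2}\right),
\]
which tends to $0$ as $c\to\infty$.
\end{example}

\subsection{Main lemma}

In Example \ref{example}, the waiting time $cL$ of the first set is long, but rounding reduces the number of cases to $L$. If we also round the thin time of the second set, the total number of cases becomes independent of the thinness. This allows us to add summands one at a time.

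\begin{lemma}\label{lem:main}
Let $r_1,\dots,r_d\geq2$ be integers, not necessarily distinct, and let $\eta>0$. There are constants $K$ and $C$ with the following property. For every integer $H\geq2$, there are rules $\rho_i$ in base $r_i$ with $\cost(\rho_i)\leq\eta$, and a set $\Xi$ of positive integers with
\[
|\Xi|\leq K,\qquad\max\Xi\leq H^C,
\]
such that for every $(x_1,\dots,x_d)\in\prod_iX_{r_i}(\rho_i)$ there is $\xi\in\Xi$ satisfying
\[
\|\xi x_i\|\leq1/H\qquad\text{for all }i=1,\dots,d.
\]
\end{lemma}

\begin{proof}
We argue by induction on $d$. For $d=0$, take $\Xi=\{1\}$, $K=1$ and $C=0$. Suppose that the statement holds for $r_1,\dots,r_{d-1}$ with constants $K'$ and $C'$. Write $r=r_d$, and fix an integer $L\geq2K'/\eta$.

Given $H$, let $c\geq1$ be the least integer with $r^c\geq H$, and put
\[
M=cL,\qquad H'=Hr^M.
\]
The induction hypothesis, applied to $H'$, gives rules $\rho_1,\dots,\rho_{d-1}$ and a set $\Xi'$. Define
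\[
\rho_d=(M,\Xi',r^{2c}),\qquad\Xi=\{\xi'r^{ck}:\xi'\in\Xi',\ 1\leq k\leq L\}.
\]
Then $\cost(\rho_d)\leq2cK'/M\leq\eta$, and $|\Xi|\leq K:=K'L$. Since $r^c<rH$ and $H\geq2$, we have $r^M\leq H^{C_1}$ with $C_1=L(1+\log_2r)$. Hence
\[
\max\Xi\leq(H')^{C'}r^M\leq H^C,\qquad\text{where }C:=C'(1+C_1)+C_1.
\]
Neither $K$ nor $C$ depends on $H$.

Now let $x_i\in X_{r_i}(\rho_i)$ for $i=1,\dots,d$. Choose $\xi'\in\Xi'$ with $\|\xi'x_i\|\leq1/H'$ for all $i<d$. The point $x_d$ has a thin time $j\in[1,M]$, so $\|\xi'r^jx_d\|\leq r^{-2c}$. Put $k=\lceil j/c\rceil$ and $\xi=\xi'r^{ck}$. We have $1\leq k\leq L$, so $\xi\in\Xi$. As $0\leq ck-j<c$,
\[
\|\xi x_d\|\leq r^{ck-j}\|\xi'r^jx_d\|\leq r^{-c}\leq1/H.
\]
Finally, for $i<d$ we have $\|\xi x_i\|\leq r^M\|\xi'x_i\|\leq r^M/H'=1/H$.
\end{proof}

\section{Sums of measure zero on the circle}\label{sec:circle}

We now use Lemma \ref{lem:main} infinitely many times, with summable costs. At each stage, the thinness is chosen after the constants $K$ and $C$, so it can be made as extreme as the gauge requires.

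\begin{proof}[Proof of Theorem \ref{thm:circle}]
For $n\geq1$, consider the list of $n^2$ bases in which each of $2,\dots,n+1$ appears $n$ times. Let $K_n$ and $C_n$ be the constants of Lemma \ref{lem:main} for this list and for $\eta=\varepsilon2^{-n-1}/n$. Put $\gamma_n=1/(2+2C_n)$. Choose an integer $H_n$ so large that
\begin{equation}\label{eq:choice}
\frac{2n^2}{H_n}<\frac1n,\qquad\frac{2n^2K_n}{\sqrt{H_n}}\leq\frac1n,\qquad h(t)\leq t^{1-\gamma_n}\ \text{ for }0<t\leq\frac{2n^2}{H_n}.
\end{equation}
The lemma, applied to $H_n$, gives a set $\Xi_n$ and rules $\rho_{n,r,j}$ in base $r$, for $2\leq r\leq n+1$ and $1\leq j\leq n$. Define
\[
X_r=\bigcap_{n\geq r-1}\ \bigcap_{j=1}^nX_r(\rho_{n,r,j}).
\]
This set is $\times r$-invariant and contains $0$. By Lemma \ref{lem:cost},
\[
\dim_HX_r\geq1-\sum_{n\geq1}\varepsilon2^{-n-1}>1-\varepsilon.
\]

Let $S_n$ be the set of all sums
\[
\sum_{r=2}^{n+1}\sum_{j=1}^n\pm x_{r,j},\qquad x_{r,j}\in X_r.
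\]
Since $0\in X_r$, the sets $S_n$ increase with $n$, and their union is $G$. As $x_{r,j}\in X_r(\rho_{n,r,j})$, Lemma \ref{lem:main} gives
\[
S_n\subset\bigcup_{\xi\in\Xi_n}\{z\in\T:\|\xi z\|\leq n^2/H_n\}.
\]
By the description of \eqref{eq:bridges}, the set with index $\xi$ consists of $\xi$ arcs of length $\ell_\xi=2n^2/(H_n\xi)$. Note that $H_n^{-1-C_n}\leq\ell_\xi\leq2n^2/H_n<1/n$. Thus \eqref{eq:choice} yields
\[
\sum_{\xi\in\Xi_n}\xi\,h(\ell_\xi)\leq\sum_{\xi\in\Xi_n}\xi\ell_\xi\cdot\ell_\xi^{-\gamma_n}\leq K_n\cdot\frac{2n^2}{H_n}\cdot\sqrt{H_n}\leq\frac1n.
\]
For fixed $m$, these arcs cover $S_m$ whenever $n\geq m$. Letting $n\to\infty$, we obtain $\mathcal H^h(S_m)=0$ for every $m$. Hence $\mathcal H^h(G)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem \ref{thm:circle} with $h(t)=t$, and let $X=X_r$ and $Y=X_s$, viewed as compact subsets of $[0,1]$.

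Let $\lambda=q/p$ with $p,q\in\Z$ and $p\geq1$. The set $p(X+\lambda Y)=\{px+qy:x\in X,\ y\in Y\}$ projects into the null set $G$, so $\Leb(X+\lambda Y)=0$. The compact set $X+\lambda Y$ varies continuously with $\lambda$ in the Hausdorff metric. Therefore its measure is upper semicontinuous in $\lambda$, and vanishes on a $G_\delta$ set. This proves (1).

By Proposition \ref{prop:Furstenberg} and the variational principle, $X$ and $Y$ carry ergodic invariant probability measures of entropies larger than $(1-\varepsilon)\log r$ and $(1-\varepsilon)\log s$. By the Shannon--McMillan--Breiman theorem, their dimensions are larger than $1-\varepsilon$. Their convolution is carried by the null set $X+Y$, which proves (2).
\end{proof}

\section{A sumset of density zero}\label{sec:integers}

In the integers we follow the same plan: the elements of $A$ will have long runs of zeros, and $B$ will be adapted to the corresponding lattices. There are two new difficulties. First, the leading digits of an element of $B$ do not disappear modulo one. We will neutralize them with Dirichlet's theorem, using part of the tolerance provided by $A$. Second, every large $N$ must be treated. Each stage will work for a long range of values of $N$, and consecutive ranges will overlap.

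Fix $r$, $s$ and $\varepsilon$, and a positive integer $\kappa$ with $r^\kappa\geq s^4$. Let $L_0\geq4$ be a power of $2$ such that
\begin{equation}\label{eq:L0}
\frac{2}{L_0^5}+\frac4{L_0}<\varepsilon.
\end{equation}
The stages are indexed by $\cL=\{L_0,2L_0,4L_0,\dots\}$, and we have $\sum_{L\in\cL}1/L=2/L_0$. At stage $L$ we write
\[
c=L^5,\qquad H=2^L,\qquad P_L=\{\kappa c,2\kappa c,\dots,(L+1)\kappa c\}.
\]
Since $H\leq s^c$, we have
\begin{equation}\label{eq:tolerance}
H^2s^{2c}\leq s^{4c}\leq r^{\kappa c}.
\end{equation}

Words $w=(w_0,\dots,w_{n-1})$ are written with the least significant digit first. In base $r$, the value of $w$ is $\val(w)=\sum_iw_ir^i$. We denote subwords by $w[i,j)=(w_i,\dots,w_{j-1})$, and the empty word has value $0$. For any nonempty family of words, the values of all their subwords form a $\times r$-invariant subset of $\N_0$.

\subsection{The set $A$}

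A word $w$ in base $r$ is \emph{admissible} if $w_i=0$ whenever, for some $L\in\cL$, the residue of $i$ modulo $\kappa cL$ is at least $\kappa c(L-2)$. Let $A$ be the set of values of the subwords of admissible words.

\begin{lemma}\label{lem:A}
We have $\dim_MA>1-\varepsilon$. Moreover, for all $a\in A$ and $L\in\cL$, there is $p\in P_L$ such that
\[
\|a/r^p\|\leq r^{-\kappa c}.
\]
\end{lemma}

\begin{proof}
Stage $L$ prescribes at most $2n/L$ of the first $n$ digits, because the prescribed positions come at the end of each period. Hence $|A\cap[0,r^n)|\geq r^{(1-4/L_0)n}$, and the first claim follows from \eqref{eq:L0}.

Let $a=\val(w[o,o'))$ with $w$ admissible. Choose $e\in[0,\kappa cL)$ with $o+e\equiv\kappa c(L-2)$ modulo $\kappa cL$. The digits of $a$ in the positions $[e,e+2\kappa c)$ vanish, either by admissibility or because they lie beyond the end of the subword. Let $p$ be the least multiple of $\kappa c$ with $p\geq e+\kappa c$. Then $p\in P_L$, and $[p-\kappa c,p)\subset[e,e+2\kappa c)$. So the residue of $a$ modulo $r^p$ is smaller than $r^{p-\kappa c}$.
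\end{proof}

\subsection{The set $B$}

Let $L\in\cL$, $p\in P_L$ and $0\leq m\leq L^2$. By Dirichlet's theorem, we can fix an integer $u=u(L,p,m)$ with $1\leq u\leq Hs^c$ such that the number
\[
\varphi=\varphi(L,p,m)=us^c/r^p
\]
satisfies
\begin{equation}\label{eq:Dirichlet}
\|\varphi s^{mc}\|\leq\frac1{Hs^c}.
\end{equation}
By \eqref{eq:tolerance}, and since $p\geq\kappa c$, we also have
\begin{equation}\label{eq:small}
us^c\leq r^{\kappa c}/H\qquad\text{and}\qquad\varphi\leq1/H.
\end{equation}

Put $c_0=L_0^5$, which divides $c$ at every stage, and let $S=s^{c_0}$ and $\sigma=\lfloor S/2\rfloor$. If $n\geq0$ is a multiple of $c_0$, let $z_n=\sigma\sum_{0\leq j<n/c_0}S^j$. In particular, $z_0=0$.

A word $w$ of length $n$ in base $s$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\left\|\varphi(L,p,m)\Big(\val\big(w[ic,(i+m)c)\big)-z_{mc}\Big)\right\|\leq1/H
\end{equation}
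for all $L\in\cL$, $p\in P_L$, $1\leq m\leq L^2$ and $i\geq0$ with $(i+m)c\leq n$. Let $B$ be the set of values of the subwords of admissible words.

\begin{lemma}\label{lem:B}
We have $\dim_MB>1-\varepsilon$.
\end{lemma}

\begin{proof}
Let $n=qc_0$. Grouping digits in blocks of length $c_0$, we identify words of length $n$ with vectors in $\{0,\dots,S-1\}^q$. Each window $[ic,(i+m)c)$ is a union of blocks, so the value of the corresponding subword is a linear function of the vector. For the constant vector $(\sigma,\dots,\sigma)$, this value is $z_{mc}$.

At stage $L$, the number of conditions \eqref{eq:admissible} is at most
\[
\frac nc\cdot L^2(L+1)\leq\frac{2n}{L^2}.
\]
For each condition, cut $\T$ into $H=2^L$ equal arcs. Classify the vectors $E\in\{0,\dots,\sigma-1\}^q$ according to the arcs which contain the numbers $\varphi(L,p,m)\val(E[ic,(i+m)c))$ modulo one. There are at most $\prod_{L\in\cL}2^{2n/L}=2^{4n/L_0}$ classes. Since $\sigma\geq S/3$, some class has at least
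\[
s^n\,3^{-n/c_0}\,2^{-4n/L_0}\geq s^{(1-2/c_0-4/L_0)n}
\]
elements. Fix an element $E^0$ of this class. For every $E$ in the class, the vector
\[
(\sigma,\dots,\sigma)+E-E^0
\]
has entries in $[1,2\sigma-1]\subset[0,S-1]$, so it defines a word of length $n$. By linearity, this word satisfies all the conditions \eqref{eq:admissible}.

Distinct words of length $n$ have distinct values. Thus $|B\cap[0,s^n)|\geq s^{(1-2/c_0-4/L_0)n}$ for every multiple $n$ of $c_0$, and the lemma follows from \eqref{eq:L0}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:integers}}

It remains to estimate the sumset. Given a large $N$, let $L$ be the least element of $\cL$ with
\[
L^7\geq\log_sN+1.
\]
Then $L^7<2^7(\log_sN+1)$, so $\max P_L=\kappa(L+1)L^5=O((\log N)^{6/7})$. In particular, if $N$ is large enough,
\begin{equation}\label{eq:range}
r^p\leq N\qquad\text{for all }p\in P_L.
\end{equation}

Let $a\in A$ and $b\in B$ with $a+b<N$, and let $p\in P_L$ be given by Lemma \ref{lem:A}. Write $b=\val(w[o,o'))$ with $w$ admissible. After dropping the most significant digits that vanish, we may assume that $o'-o\leq L^7$. Let $v\in[0,c)$ be such that $c$ divides $o+v$.

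Suppose first that $o'-o\geq v$, and put $m=\lfloor(o'-o-v)/c\rfloor\leq L^2$. Cutting the subword at the positions $o+v$ and $o+v+mc$, we obtain
\begin{equation}\label{eq:cut}
b=b_0+s^vb_1+s^{v+mc}b_2,\qquad0\leq b_0<s^v,\qquad0\leq b_2<s^c,
\end{equation}
where $b_1=\val(w[o+v,o+v+mc))$. If instead $o'-o<v$, then \eqref{eq:cut} holds with $m=0$, $b_0=b$ and $b_1=b_2=0$.

Let $u=u(L,p,m)$ and $\varphi=\varphi(L,p,m)$. The matched frequency is
\[
\theta=\varphi s^{-v}=us^{c-v}/r^p.
\]
We estimate the four contributions to $\theta(a+b)$.
\begin{itemize}
\item Since $us^{c-v}$ is a positive integer, Lemma \ref{lem:A} and \eqref{eq:small} give
\[
\|\theta a\|\leq us^{c-v}r^{-\kappa c}\leq1/H.
\]
\item By \eqref{eq:small}, we have $0\leq\theta b_0<\varphi\leq1/H$.
\item We have $\theta s^vb_1=\varphi b_1$ and $\|\varphi b_1-\varphi z_{mc}\|\leq1/H$. This is \eqref{eq:admissible} if $m\geq1$, and it is trivial if $m=0$.
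\item By \eqref{eq:Dirichlet}, we have $\|\theta s^{v+mc}b_2\|\leq b_2\|\varphi s^{mc}\|\leq1/H$.
\end{itemize}
Consequently, the integer $n=a+b$ satisfies
\begin{equation}\label{eq:final}
\|\theta n-\varphi z_{mc}\|\leq4/H.
\end{equation}

For the given $L$, the numbers $\theta$ and $\varphi z_{mc}$ depend only on the triple $(p,v,m)$. Fix such a triple. By \eqref{eq:small} and \eqref{eq:range}, we have $1/N\leq\theta\leq1/H$. The real numbers $t$ with $\|t-\varphi z_{mc}\|\leq4/H$ form a $1$-periodic family of intervals of length $8/H<1$. At most $\theta N+2\leq3\theta N$ of these intervals meet $[0,\theta N)$, and each contains at most $8/(H\theta)+1\leq9/(H\theta)$ multiples of $\theta$. Hence \eqref{eq:final} has at most $27N/H$ integer solutions $n\in[0,N)$.

There are $(L+1)L^5(L^2+1)\leq4L^8$ triples $(p,v,m)$. Therefore
\[
|(A+B)\cap[0,N)|\leq108\,L^8\,2^{-L}N.
\]
Since $L\geq(\log_sN)^{1/7}$, the right-hand side is at most $N\exp(-(\log N)^{1/8})$ for all large $N$. Together with Lemmas \ref{lem:A} and \ref{lem:B}, this proves Theorem \ref{thm:integers}. \qed

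\begin{thebibliography}{99}

\bibitem{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Absolutely continuous convolutions and projections of fractal measures}, arXiv:2609.36035 (2026).

\bibitem{Bloom} T. F. Bloom, \emph{Erd\H{o}s Problem \#125}, \url{https://www.erdosproblems.com/125}.

\bibitem{BEGL} S. A. Burr, P. Erd\H{o}s, R. L. Graham and W. W.-C. Li, \emph{Complete sequences of sets of integer powers}, Acta Arith. \textbf{77} (1996), 133--138.

\bibitem{EMM} H. Erazo, C. Matheus and C. G. Moreira, \emph{Boundary of the Lagrange and Markov spectra near Hall's ray}, arXiv:2611.27731 (2026).

\bibitem{Furstenberg} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{GMR} D. Glasscock, J. Moreira and F. K. Richter, \emph{Additive and geometric transversality of fractal sets in the integers}, J. Lond. Math. Soc. (2) \textbf{109} (2024), e12902.

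\bibitem{Hall} M. Hall, Jr., \emph{On the sum and product of continued fractions}, Ann. of Math. (2) \textbf{48} (1947), 966--993.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. (2) \textbf{175} (2012), 1001--1059.

\bibitem{JMM} L. Jeffreys, C. Matheus and C. G. Moreira, \emph{New gaps on the Lagrange and Markov spectra}, J. Th\'eor. Nombres Bordeaux \textbf{36} (2024), 311--338.

\bibitem{Marstrand} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{Moreira} C. G. Moreira, \emph{Stable intersections of Cantor sets and homoclinic bifurcations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 741--781.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. (2) \textbf{154} (2001), 45--96.

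\bibitem{NPS} F. Nazarov, Y. Peres and P. Shmerkin, \emph{Convolutions of Cantor measures without resonance}, Israel J. Math. \textbf{187} (2012), 93--116.

\bibitem{PS} Y. Peres and P. Shmerkin, \emph{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{Shmerkin} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Wu} M. Wu, \emph{A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. (2) \textbf{189} (2019), 707--751.

\end{thebibliography}

\end{document}
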